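\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb,esint}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\T}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OP}{O_{\Prob}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Sharp well-posedness for stochastic cross diffusion]{Pathwise well-posedness
and the sharp range of coefficients for a stochastic population cross-diffusion system}
\author{Claude}
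\date{Autonomous unpublished manuscript}


\begin{abstract}
A cross-diffusion system for $n$ population species with quadratic transition rates
and multiplicative noise is studied in Lipschitz domains of any dimension. Under
detailed balance, and for two species in general, the coefficients for which the
system is solvable are determined exactly. If the diffusion matrix never has a
negative eigenvalue, there is a unique global probabilistically strong solution.
Otherwise, there are a linear noise and a constant initial datum for which no
martingale solution exists on any time interval. Without detailed balance, global
martingale solutions are obtained under a spectral-radius condition, which is sharp up
to the endpoint for bipartite interactions. The proofs use monotonicity in a negative
Sobolev space, an entropy with linear growth, and a local analysis of unstable modes.
\end{abstract}

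\keywords{Cross diffusion, population dynamics, pathwise uniqueness, martingale
solutions, nonexistence, entropy method.}

\subjclass[2020]{60H15, 35R60, 35K59, 92D25}

\maketitle

\section{Introduction}

Populations whose members move faster in crowded surroundings have been modeled by
cross-diffusion systems since the work of Shigesada, Kawasaki, and Teramoto
\cite{SKT79}. For transition rates that are quadratic in the densities and a random
environment, Dhariwal, J\"ungel, and Zamponi \cite{DJZ19} constructed global
martingale solutions in two and three dimensions, provided that self-diffusion
dominates cross-diffusion. We show that their solutions are pathwise unique, we remove
the restriction on the dimension, and we find the optimal condition on the
coefficients under detailed balance.

The equations for the densities $u=(u_1,\ldots,u_n)$ are
\begin{equation}\label{1.eq}
  du_i-\diver\bigg(\sum_{j=1}^nA_{ij}(u)\na u_j\bigg)dt=\sum_{j=1}^n\sigma_{ij}(u)dW_j(t)
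  \quad\mbox{in }\dom,\ t>0,\ i=1,\ldots,n,
\end{equation}
where $\dom\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain with outer normal
$\nu$. They are complemented by
\begin{equation}\label{1.bic}
  \sum_{j=1}^nA_{ij}(u)\na u_j\cdot\nu=0\quad\mbox{on }\pa\dom,\qquad u(0)=u^0 .
\end{equation}
The diffusion matrix is the Jacobian
\begin{equation}\label{1.A}
  A(u)=F'(u),\qquad F_i(u)=u_i\bigg(a_{i0}+\sum_{j=1}^na_{ij}u_j^2\bigg),
\end{equation}
so that \eqref{1.eq} reads $du=\Delta F(u)dt+\sigma(u)dW$. Throughout the paper,
$a_{i0}>0$, $a_{ii}>0$, and $a_{ij}\ge0$ for $i,j=1,\ldots,n$.

\subsection{Entropy structure}

We work with two conditions on the coefficients. The first one is
\begin{equation}\label{1.M}\tag{M}
\begin{gathered}
  \mbox{there is }P=\diag(\pi_1,\ldots,\pi_n)\mbox{ with }\pi_i>0\mbox{ such that}\\
  \zeta\cdot PA(u)\zeta\ge0\quad\mbox{for all }u\in[0,\infty)^n,\ \zeta\in\R^n.
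\end{gathered}
\end{equation}
It says that $\sum_i\pi_iu_i^2/2$ is an entropy density. It also says that $PF$ is a
monotone map, and this is the source of uniqueness. The second condition is
\begin{equation}\label{1.S}\tag{S}
  \rho<1,\quad\mbox{where $\rho$ is the spectral radius of }
  \bigg((1-\delta_{ij})\frac{a_{ij}}{3a_{ii}}\bigg)_{i,j=1}^n .
\end{equation}
We will see that it provides an entropy density $h$ with
$h''(u)=\diag(\pi_i/(\delta+u_i^2))$ for some $\pi_i,\delta>0$. Although $h$ grows only
linearly, its dissipation controls $|\na u|^2$. Since $h''$ is bounded, no condition
linking the noise to the entropy is needed.

The coefficients are in \emph{detailed balance} if there are $\pi_i>0$ such that
\begin{equation}\label{1.db}
  B=(\pi_ia_{ij})_{i,j=1}^n\quad\mbox{is symmetric}.
\end{equation}

\subsection{State of the art}

For the deterministic system with two species, Desvillettes, Lepoutre, Moussa, and
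Trescases \cite{DLMT15} proved global existence if $a_{12}a_{21}\le9a_{11}a_{22}$. For
$n$ species, Chen, Daus, and J\"ungel \cite{CDJ18} assumed that
\begin{align}
  &\mbox{\eqref{1.db} holds and}\quad3a_{ii}>\sum_{j\ne i}a_{ij}
  \quad\mbox{for all }i,\quad\mbox{or}\label{1.eta1}\\
  &3a_{ii}>\sum_{j\ne i}\big(a_{ij}+a_{ji}-\sqrt{a_{ij}a_{ji}}\big)
  \quad\mbox{for all }i;\label{1.eta2}
\end{align}
see also \cite{LeMo17} for more general rates. The stochastic theorem of \cite{DJZ19}
uses the conditions of \cite{CDJ18} (see Remark \ref{rem.assump}(ii)) and requires
$d\le3$. Pathwise uniqueness was not expected there.

Later work on global solutions of stochastic cross-diffusion systems concerns other
nonlinearities, such as linear rates under detailed balance \cite{BHJ24} and a
segregation model \cite{BiJu22}, and it yields martingale solutions. Local pathwise
solutions of quasilinear systems are constructed in \cite{KuNe20}. Uniqueness of
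deterministic weak solutions is known for special structures \cite{ChJu18,PhTe19}. We
know of no uniqueness or nonexistence theorem for \eqref{1.eq}--\eqref{1.A}.

Several of our tools are borrowed. Monotonicity in $H^{-1}$ is the standard approach to
the stochastic porous-medium equation \cite{PrRo07}, and the noise is absorbed by the
dissipation in \cite{DGG21}, for instance. Our $L^4$ bound is a stochastic form of the
duality estimate used in \cite{DLM14}. The entropy for \eqref{1.S} regularizes the
logarithmic entropy that Chen, J\"ungel, and Wang \cite{CJW23} used for linear rates
without detailed balance. Two-point entropy inequalities for deterministic nonlocal
systems with power-law rates and symmetric $(a_{ij})$ appear in \cite{HJP26}.

\subsection{Stochastic framework and main results}

Let $T>0$ and $Q_T=\dom\times(0,T)$. We write $L^p$ and $H^1$ for the spaces of
$\R^n$-valued functions on $\dom$, $\|\cdot\|_p$ for the $L^p$ norm, and $(v,w)$ for
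$\int_\dom v\cdot w\,dx$. Filtrations are complete and right continuous. Let
$W=(W_1,\ldots,W_n)=\sum_l\eta_l\beta_l$ be a cylindrical Wiener process on $Y^n$,
where $Y$ is a separable Hilbert space, $(\eta_l)$ is an orthonormal basis of $Y^n$,
and the $\beta_l$ are independent Brownian motions. Let $\T_2$ be the space of
Hilbert--Schmidt operators from $Y^n$ to $L^2$.

We call $(\sigma,u^0)$ \emph{admissible} if $u^0$ is $\F_0$-measurable with
$\E\|u^0\|_2^4<\infty$ and $\sigma:[0,T]\times L^2\to\T_2$ is a Borel map with
\begin{equation}\label{1.sigma}
  \|\sigma(t,u)\|_{\T_2}^2\le C_\sigma(1+\|u\|_2^2),\qquad
  \|\sigma(t,u)-\sigma(t,v)\|_{\T_2}^2\le C_\sigma\|u-v\|_2^2 .
\end{equation}
We omit the argument $t$, denote the $i$th component of $\sigma$ by $\sigma_i$, and set
$\sigma^l=\sigma\eta_l$.

\begin{definition}\label{def.sol}
An adapted process $u$ is a \emph{solution} to \eqref{1.eq}--\eqref{1.A} if, almost
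surely,
$$
  u\in C^0([0,T];(H^1)')\cap L^2(0,T;H^1)\cap L^4(Q_T),
$$
and for all $t\in[0,T]$ and $\phi\in H^1$ we have $\int_0^tF(u)ds\in H^1$ and
\begin{equation}\label{1.weak}
  \langle u(t),\phi\rangle=(u^0,\phi)
  -\int_\dom\bigg(\int_0^tA(u)\na u\,ds\bigg):\na\phi\,dx
  +\bigg(\int_0^t\sigma(u)dW,\phi\bigg).
\end{equation}
A \emph{martingale solution} is a solution on some stochastic basis, with some
cylindrical Wiener process and an initial datum having the law of $u^0$. A
\emph{strong solution} is a solution for the given $W$ and $u^0$ that is adapted to the
augmented filtration generated by them.
\end{definition}

The stated regularity gives $\na F(u)=A(u)\na u\in L^1(Q_T)$. For Lipschitz test
functions, \eqref{1.weak} is therefore the usual weak formulation.

\begin{theorem}[Existence and uniqueness]\label{thm.ex}
Let $d\ge1$, $T>0$, and let $(\sigma,u^0)$ be admissible.
\begin{enumerate}[\rm(i)]
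\item If \eqref{1.M} or \eqref{1.S} holds, there is a martingale solution with
\begin{equation}\label{1.est}
  \E\int_0^T\big(\|u\|_{H^1}^2+\|u\|_4^4\big)dt\le C\big(1+\E\|u^0\|_2^4\big).
\end{equation}
\item If \eqref{1.M} holds, then on every stochastic basis carrying $W$ and $u^0$
there is exactly one solution, up to indistinguishability. It is a strong solution, it
satisfies \eqref{1.est}, its paths are weakly continuous in $L^2$, and
$\E\sup_{t\le T}\|u(t)\|_2^2<\infty$.
\item These solutions are nonnegative if $u^0\ge0$ and, with $z^-=\max\{0,-z\}$,
\begin{equation}\label{1.pos}
  \|1_{\{v_i<0\}}\sigma_i(v)\|_{\T_2}\le C\|v_i^-\|_2
  \quad\mbox{for all }v\in L^2,\ i=1,\ldots,n.
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem needs neither detailed balance nor any moment or sign assumption on
the solution. Its noise is admissible and satisfies \eqref{1.pos}.

\begin{theorem}[Nonexistence]\label{thm.non}
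Let $d\ge1$ and $u^*\in(0,\infty)^n$, and suppose that $A(u^*)$ has an eigenvalue with
negative real part. Set $\chi(x)=\sum_{m\ge1}m^{-2}\cos(2^mx_1)$. Then the system
$$
  du_i=\Delta F_i(u)dt+\chi u_i\,d\beta_i,\quad i=1,\ldots,n,\qquad u(0)=u^*,
$$
with no-flux boundary conditions has no martingale solution on $[0,T]$, for any $T>0$.
\end{theorem}

Together, the two theorems settle the case of detailed balance.

\begin{theorem}[Sharp range of coefficients]\label{thm.sharp}
Let $d\ge1$ and $T>0$, and assume \eqref{1.db}. The following statements are
equivalent.
\begin{enumerate}[\rm(a)]
\item There is a martingale solution for every admissible $(\sigma,u^0)$.
\item There is a pathwise unique strong solution for every admissible $(\sigma,u^0)$.
\item For no $u\in[0,\infty)^n$ does $A(u)$ have a negative eigenvalue.
\item $(y\cdot Bz)^2\le9\,(y\cdot By)(z\cdot Bz)$ for all $y,z\in[0,\infty)^n$ with
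$y\cdot z=0$.
\end{enumerate}
If $n=2$, then, without assuming \eqref{1.db}, each of {\rm(a)--(c)} is equivalent to
$a_{12}a_{21}\le9a_{11}a_{22}$.
\end{theorem}

\begin{remark}[Discussion of the assumptions]\label{rem.assump}\rm
(i) Each of \eqref{1.eta1} and \eqref{1.eta2} implies \eqref{1.M}
(Lemma \ref{lem.coef}), but \eqref{1.M} is much weaker. If $a_{ii}=a$ and $a_{ij}=1$
for $i\ne j$, then \eqref{1.eta1} and \eqref{1.eta2} require $a>(n-1)/3$. Condition (d)
holds exactly for $a\ge1/3$, whatever $n\ge2$ is. Indeed,
$y\cdot Bz=(\sum y_i)(\sum z_i)$ and $y\cdot By\ge\min\{a,1\}(\sum y_i)^2$, and unit
vectors show necessity.

(ii) In the arXiv version of \cite{DJZ19}, condition \eqref{1.eta2} is printed with
$2\sqrt{a_{ij}a_{ji}}$ in place of $\sqrt{a_{ij}a_{ji}}$, apparently by a slip in
copying it from \cite{CDJ18}. In that form the theorem is false. The printed condition
allows $n=2$, $a_{12}=a_{21}=1$, $a_{11}=a_{22}=1/4$, and then Theorem \ref{thm.non}
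applies at a suitable $u^*$. For $d=2$, the solutions of \cite{DJZ19} lie in $L^4(Q_T)$
by Ladyzhenskaya's inequality, so they are covered by Definition \ref{def.sol}.

(iii) The inequalities in \eqref{1.eta1} alone imply \eqref{1.S}, since they bound the
row sums. Thus detailed balance can be deleted from \eqref{1.eta1} as far as existence
is concerned. Call the interaction \emph{bipartite} if the species split into two
groups such that $a_{ij}=0$ for distinct $i,j$ in the same group. In this case,
Theorem \ref{thm.non} applies whenever $\rho>1$ (Lemma \ref{lem.coef}). For example,
let $a_{12}=a_{23}=a_{34}=a_{41}=1$ and $a_{ii}=a$, with no other cross-diffusion. Then
solutions exist for $a>1/3$ and can fail to exist for $a<1/3$, while \eqref{1.eta2}
requires $a>2/3$.

(iv) Nonnegativity is stated in \cite{DJZ19} under the condition
$\|\sigma_i(v)\|_{\T_2}\le C\|v_i\|_2$. If $\sigma$ acts pointwise in $x$, this
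condition, applied to $1_{\{v_i<0\}}v$, gives \eqref{1.pos}. We make no claim for
nonlocal $\sigma$ violating \eqref{1.pos}. We also take the map $\sigma$ to be
nonrandom, so that it has a meaning on a new probability space.

(v) A gap remains for $n\ge3$ without detailed balance. We do not decide whether
solutions exist if \eqref{1.M} and \eqref{1.S} both fail although no $A(u)$ has an
eigenvalue with negative real part. Under \eqref{1.S} alone, we prove neither
uniqueness nor a bound in $L^\infty(0,T;L^2)$.
\qed
\end{remark}

\subsection{Ideas of the proofs}

Both \eqref{1.M} and \eqref{1.S} imply an entropy inequality between any two states
(Lemma \ref{lem.two}). It survives when $\Delta$ is replaced by the generator of a
finite Markov chain, which we build from the Neumann heat kernel. This approximation
also preserves nonnegativity and the duality estimate. The latter bounds $u$ in
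$L^4(Q_T)$ in every dimension, which is enough to pass to the limit in the cubic term.
Section \ref{sec.ex} carries this out.

The obstacle to uniqueness is that $\sigma$ is Lipschitz continuous in $L^2$, whereas
monotonicity is available in $(H^1)'$. In section \ref{sec.uni} we use a norm on
$(H^1)'$ that gives all frequencies below a large threshold the same small weight. The
linear diffusion then absorbs the It\^o correction, and the change of norm produces
only an error of finite rank.

For nonexistence (section \ref{sec.non}), we look at a solution near a randomly chosen
point where $A(u)$ has an unstable eigenvalue. On a small cylinder, the equation is
linear up to an error of higher order. An unstable mode can then stay bounded only if
its present value almost cancels a future increment of the noise. This is impossible
for an adapted process.

The appendix contains the It\^o formula and the standard results that we use. The
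letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Proof of the existence theorem}\label{sec.ex}

\subsection{Algebraic properties}

Write $A(u)=A(0)+A_2(u)$, where $A(0)=\diag(a_{i0})$ and
$$
  A_2(u)_{ij}=\delta_{ij}\sum_{k=1}^na_{ik}u_k^2+2a_{ij}u_iu_j .
$$
Since $t^{-2}A(tu)\to A_2(u)$ as $t\to\infty$, condition \eqref{1.M} holds with a given
$P$ if and only if $\zeta\cdot PA_2(u)\zeta\ge0$ for all $u\in[0,\infty)^n$ and all
$\zeta$. This inequality then extends to all $u\in\R^n$, because $A_2(Ju)=JA_2(u)J$ for
every diagonal matrix $J$ with entries $\pm1$.

\begin{lemma}[Two-point inequality]\label{lem.two}
Assume \eqref{1.M} or \eqref{1.S}. Then there are smooth functions $g_i:\R\to\R$ with
$g_i(0)=0$ and $0<g_i'\le C$ such that
\begin{equation}\label{2.two}
  \sum_{i=1}^n\big(g_i(u_i)-g_i(v_i)\big)\big(F_i(u)-F_i(v)\big)\ge c|u-v|^2
  \quad\mbox{for all }u,v\in\R^n.
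\end{equation}
Under \eqref{1.M}, one can take $g_i(s)=\pi_is$.
\end{lemma}

\begin{proof}
Under \eqref{1.M}, we have $\zeta\cdot PA(u)\zeta\ge\sum_i\pi_ia_{i0}\zeta_i^2$ for all
$u\in\R^n$, and we integrate along the segment from $v$ to $u$.

Assume \eqref{1.S}. The matrix $\Gamma=((1-\delta_{ij})a_{ij}/(3a_{jj}))$ is similar to
the one in \eqref{1.S}. Hence the row vector $\pi=(1,\ldots,1)\sum_{m\ge0}\Gamma^m$ is
well defined and positive. From $\pi-\pi\Gamma=(1,\ldots,1)$ we obtain
\begin{equation}\label{2.pi}
  3\pi_ja_{jj}-\sum_{i\ne j}\pi_ia_{ij}=3a_{jj}>0 .
\end{equation}
Set $\delta=\min_ia_{i0}/(3a_{ii})$, $g(s)=\int_0^s(\delta+r^2)^{-1}dr$, and
$g_i=\pi_ig$. The function $f_j(s)=a_{j0}s+a_{jj}s^3$ satisfies $g'f_j'\ge3a_{jj}$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{2.self}
  \big(g(s)-g(t)\big)\big(f_j(s)-f_j(t)\big)
  \ge\bigg(\int_t^s\sqrt{g'f_j'}\,dr\bigg)^2\ge3a_{jj}(s-t)^2 .
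\end{equation}
For the cross terms, we claim that
\begin{equation}\label{2.cross}
  \big(g(s)-g(t)\big)(sy^2-tz^2)\ge-(y-z)^2\quad\mbox{for all }s,t,y,z\in\R .
\end{equation}
We may assume that $s>t$, so that $D=g(s)-g(t)>0$. If $s\ge0\ge t$, the left-hand side
is nonnegative. The substitution $(s,t,y,z)\mapsto(-t,-s,z,y)$ leaves \eqref{2.cross}
unchanged, so it remains to treat $s>t>0$. Then $D\le1/t-1/s$, that is, $Dst\le s-t$.
The quadratic form $(1+Ds)y^2-2yz+(1-Dt)z^2$ has a positive first coefficient and the
determinant $D(s-t-Dst)\ge0$. It is therefore nonnegative, which is \eqref{2.cross}.

Since $F_i(u)=f_i(u_i)+\sum_{j\ne i}a_{ij}u_iu_j^2$, inequalities \eqref{2.self} and
\eqref{2.cross} bound the left-hand side of \eqref{2.two} from below by
$\sum_j(3\pi_ja_{jj}-\sum_{i\ne j}\pi_ia_{ij})(u_j-v_j)^2$. We conclude by
\eqref{2.pi}.
\end{proof}

\begin{lemma}[Conditions on the coefficients]\label{lem.coef}
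\
\begin{enumerate}[\rm(i)]
\item Under \eqref{1.db}, each of the statements {\rm(c)} and {\rm(d)} of Theorem
\ref{thm.sharp} is equivalent to \eqref{1.M}.
\item Condition \eqref{1.M} holds under \eqref{1.eta1}, under \eqref{1.eta2}, and if
$n=2$ and $a_{12}a_{21}=0$.
\item If the interaction is bipartite and $\rho>1$, then $A(u^*)$ has an eigenvalue
with negative real part for some $u^*\in(0,\infty)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_i>0$, $b_{ij}=\pi_ia_{ij}$, and $X_i=u_i\zeta_i$. Pairing the terms $(i,j)$
and $(j,i)$ gives
\begin{equation}\label{2.form}
  \zeta\cdot PA_2(u)\zeta=\sum_{i,j}b_{ij}(u_j^2\zeta_i^2+2X_iX_j)
  \ge\sum_{i,j}\big(\sqrt{b_{ij}b_{ji}}\,|X_i||X_j|+2b_{ij}X_iX_j\big).
\end{equation}

(i) Clearly, \eqref{1.M} implies (c). Now let $P$ be given by \eqref{1.db}. Then
$PA(u)$ is symmetric, and $A(u)$ is similar to $P^{-1/2}(PA(u))P^{-1/2}$. Hence (c) is
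equivalent to \eqref{1.M} with this $P$. Moreover, equality holds in \eqref{2.form} if
$|\zeta_i|=u_i$ for all $i$, and every $X\in\R^n$ arises from such a pair $(u,\zeta)$.
If $y$ and $z$ are the positive and negative parts of $X$, the right-hand side of
\eqref{2.form} equals
\begin{equation}\label{2.yz}
  3\,y\cdot By+3\,z\cdot Bz-2\,y\cdot Bz .
\end{equation}
Replacing $(y,z)$ by $(ty,z/t)$ and minimizing over $t>0$, we see that \eqref{2.yz} is
always nonnegative if and only if (d) holds.

(ii) Under \eqref{1.eta1}, the expression \eqref{2.yz} is nonnegative, because
$$
  2\,y\cdot Bz\le\sum_{i\ne j}b_{ij}|X_i||X_j|\le\sum_iX_i^2\sum_{j\ne i}b_{ij}
  \le3\sum_ib_{ii}X_i^2\le3\,y\cdot By+3\,z\cdot Bz .
$$
Under \eqref{1.eta2}, we take $\pi_i=1$. The right-hand side of \eqref{2.form} is at
least
$$
  \sum_i3a_{ii}X_i^2-\sum_{i\ne j}\big(a_{ij}+a_{ji}-\sqrt{a_{ij}a_{ji}}\big)|X_i||X_j|\ge0 .
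$$
If $n=2$ and, say, $a_{21}=0$, it equals $3b_{11}X_1^2+2b_{12}X_1X_2+3b_{22}X_2^2$,
which is nonnegative for $\pi_1=1$ and large $\pi_2$.

(iii) By the Perron--Frobenius theorem, there is $u\in[0,\infty)^n\setminus\{0\}$ with
$\sum_{j\ne i}a_{ij}u_j^2=3\rho a_{ii}u_i^2$ for all $i$. Let $J$ be diagonal with
entries $1$ on one group and $-1$ on the other. The matrix $Z=JA_2(u)J$ has the
off-diagonal entries $-2a_{ij}u_iu_j\le0$, and
$$
  (Zu)_i=u_i\bigg(3a_{ii}u_i^2-\sum_{j\ne i}a_{ij}u_j^2\bigg)
  =-3(\rho-1)a_{ii}u_i^3\le-cu_i .
$$
For large $\lambda$, the matrix $\lambda I-Z$ has nonnegative entries and
$(\lambda I-Z)u\ge(\lambda+c)u$. Its Perron eigenvalue is thus at least $\lambda+c$, so
$A_2(u)$ has a negative eigenvalue. By continuity of the spectrum, we can take $u^*$
close to $tu$ with $t$ large.
\end{proof}

\subsection{Approximation by Markov chains}\label{sec.approx}

Let $(e_k)$ be an orthonormal basis of $L^2$ consisting of eigenfunctions of the
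Neumann Laplacian, acting componentwise, with eigenvalues
$0=\lambda_1=\cdots=\lambda_n<\lambda_{n+1}\le\cdots$ of $-\Delta$. We write
$\widehat v_k=(v,e_k)$. Let $S_t$ be the Neumann heat semigroup and $p_t(x,y)$ its
kernel; see Proposition \ref{prop.heat}. In particular, $e_k\in L^\infty$.

For $N\in\N$, partition $\dom$ into its intersections with the cubes of a grid. Let
$H_N$ be the finite-dimensional space of $\R^n$-valued functions that are constant on
each cell, and let $\Pi_N$ be the orthogonal projection onto $H_N$. It averages over
the cells and is a contraction in every $L^p$. We choose the grid so fine that
$\|\Pi_Ne_k-e_k\|_4\le N^{-2}$ for $k\le N$. Define
$$
  L_N=N\Pi_N(I-S_{1/N})\quad\mbox{on }H_N,\qquad\lambda_k^N=N(1-e^{-\lambda_k/N}).
$$
The numbers $\lambda_k^N$ are nondecreasing in $k$ and in $N$, and
$\lambda_k^N\to\lambda_k$ as $N\to\infty$. For $v,w\in H_N$,
\begin{equation}\label{2.dir}
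  (L_Nv,w)=\frac N2\int_\dom\int_\dom p_{1/N}(x,y)\big(v(x)-v(y)\big)\cdot
  \big(w(x)-w(y)\big)dxdy=\sum_k\lambda_k^N\widehat v_k\widehat w_k .
\end{equation}
For $k\le N$, we have
$\|L_N\Pi_Ne_k-\lambda_k^N\Pi_Ne_k\|_4=N\|\Pi_N(I-S_{1/N})(\Pi_Ne_k-e_k)\|_4\le2/N$.
Therefore,
\begin{equation}\label{2.cons}
  L_N\Pi_Ne_k\to\lambda_ke_k\quad\mbox{in }L^4\mbox{ as }N\to\infty .
\end{equation}
Since $F$ maps $H_N$ into itself, we can consider the equation
\begin{equation}\label{2.approx}
  du^N=-L_NF(u^N)dt+\Pi_N\sigma(u^N)dW,\qquad u^N(0)=\Pi_Nu^0,
\end{equation}
in $H_N$. Its coefficients are locally Lipschitz continuous, so it has a unique strong
solution up to an explosion time.

\subsection{Uniform estimates}

For the rest of this section, we assume \eqref{1.M} or \eqref{1.S}.

\begin{lemma}[A priori estimates]\label{lem.est}
The solution to \eqref{2.approx} exists on $[0,T]$, and
\begin{equation}\label{2.est}
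  \E\int_0^T\bigg(\|u^N\|_4^4+\sum_k\lambda_k^N|\widehat u^N_k|^2\bigg)dt
  \le C\big(1+\E\|u^0\|_2^4\big),
\end{equation}
where $C$ is independent of $N$. Under \eqref{1.M}, the same bound holds for
$\E\sup_{t\le T}\|u^N(t)\|_2^2$.
\end{lemma}

\begin{proof}
We write $u=u^N$ and denote spatial means by a bar. By \eqref{2.dir}, $L_N$ is
invertible on the functions in $H_N$ with zero mean, and the norm of the inverse is at
most $1/\lambda_{n+1}^1$. Set
$$
  \Psi(v)=\big(L_N^{-1}(v-\bar v),v-\bar v\big)+|\bar v|^4\le C(1+\|v\|_2^4).
$$
The process $\bar u$ has no drift. By It\^o's formula, the drift of $\Psi(u)$ is at
most
$$
  -2\big(u-\bar u,F(u)\big)+C(1+|\bar u|^2)\|\sigma(u)\|_{\T_2}^2 .
$$
We have $u\cdot F(u)\ge c|u|^4$ and $|F(u)|\le C(1+|u|^3)$. With \eqref{1.sigma} and
Young's inequality, the drift is bounded by $-c\|u\|_4^4+C(1+\Psi(u))$. Let $\tau_R$ be
the first time at which $\|u\|_2\ge R$. Gronwall's lemma yields
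$$
  \E\Psi(u(T\wedge\tau_R))+c\,\E\int_0^{T\wedge\tau_R}\|u\|_4^4dt
  \le C\big(1+\E\|u^0\|_2^4\big).
$$
As $\Psi$ is coercive on $H_N$, there is no explosion, and $R\to\infty$ gives the first
part of \eqref{2.est}.

Next, let $h(v)=\sum_i\int_0^{v_i}g_i(s)ds$ with $g_i$ from Lemma \ref{lem.two}. Then
$0\le h(v)\le C|v|^2$ and $h''$ is bounded. Inserting \eqref{2.two} into \eqref{2.dir},
we find that $(L_NF(u),h'(u))\ge c(L_Nu,u)$. It\^o's formula gives
\begin{align*}
  \int_\dom h(u(t))dx+c\int_0^t(L_Nu,u)ds
  &\le C\|u^0\|_2^2+C\int_0^t(1+\|u\|_2^2)ds\\
  &\phantom{xx}+\int_0^t\big(h'(u),\sigma(u)dW\big).
\end{align*}
The quadratic variation of the last term is at most $C\int_0^T(1+\|u\|_4^4)dt$. By the
Burkholder--Davis--Gundy inequality and the first part, the expected supremum of the
right-hand side is at most $C(1+\E\|u^0\|_2^4)$. This proves \eqref{2.est}. Under
\eqref{1.M}, we also have $h(v)\ge c|v|^2$, and the last assertion follows.
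\end{proof}

\subsection{Tightness}

We identify $u^N$ with the element $(u^N,(\widehat u_k^N)_{k\in\N})$ of the Polish
space $\X=L^2(Q_T)\times C^0([0,T])^\N$.

\begin{lemma}\label{lem.tight}
The laws of $u^N$ are tight on $\X$.
\end{lemma}

\begin{proof}
Fix $k$. By \eqref{2.approx},
\begin{equation}\label{2.M}
  M_k^N(t):=\widehat u_k^N(t)-\widehat u_k^N(0)+\int_0^t\big(F(u^N),L_N\Pi_Ne_k\big)ds
  =\int_0^t\big(\sigma(u^N)dW,\Pi_Ne_k\big).
\end{equation}
By \eqref{2.cons} and \eqref{2.est}, the integrand of the drift is bounded in
$L^{4/3}(\Omega\times(0,T))$, so the drift is bounded in probability in
$C^{1/4}([0,T])$. Similarly, the quadratic variation of $M_k^N$ is bounded in
probability in $C^{1/2}([0,T])$. Writing $M_k^N$ as a time-changed Brownian motion, we
infer that it is bounded in probability in $C^{1/8}([0,T])$. Hence $(\widehat u_k^N)_N$
is tight in $C^0([0,T])$.

For $K>n$, \eqref{2.est} gives
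$\E\int_0^T\sum_{k>K}|\widehat u_k^N|^2dt\le C/\lambda_K^N$. For each fixed $N$, the
left-hand side tends to zero as $K\to\infty$. Since $\lambda_K^N$ is nondecreasing in
$N$ and tends to infinity as $K,N\to\infty$, this convergence is uniform in $N$. With
the tightness of the first $K$ modes, we obtain tightness in $L^2(Q_T)$.
\end{proof}

\subsection{Convergence of the approximate solutions}

We treat two subsequences at once, which will be needed in section \ref{sec.uni}. The
stochastic integral is identified through quadratic variations, as in \cite{Ond10}.

\begin{lemma}\label{lem.conv}
Let $N_j,N_j'\to\infty$. Along a subsequence, $(u^{N_j},u^{N_j'},(\beta_l)_l)$
converges in law in $\X\times\X\times C^0([0,T])^\N$. The limit can be realized as
$(\widetilde u,\widetilde v,(\widetilde\beta_l)_l)$, where $\widetilde u$ and
$\widetilde v$ are solutions on one stochastic basis, with the same Wiener process
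$\widetilde W=\sum_l\eta_l\widetilde\beta_l$ and the same initial datum, whose law is
that of $u^0$. Both satisfy \eqref{1.est}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.tight} and the theorems of Prokhorov and Skorokhod, a subsequence has
copies $(\widetilde u^j,\widetilde v^j,(\widetilde\beta_l^j)_l)$ on some probability
space $\widetilde\Omega$ that converge almost surely to a limit
$(\widetilde u,\widetilde v,(\widetilde\beta_l)_l)$. We use the augmented filtration
generated by the modes of $\widetilde u$ and $\widetilde v$ and by the
$\widetilde\beta_l$. Since $\Pi_Nu^0\to u^0$ in $L^2$, the two initial values coincide
and have the law of $u^0$. Fatou's lemma and \eqref{2.est} give \eqref{1.est}. We
continue with $\widetilde u$; the argument for $\widetilde v$ is the same.

The sequence $(\widetilde u^j)$ converges in measure and is bounded in
$L^4(\widetilde\Omega\times Q_T)$, so it converges in
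$L^3(\widetilde\Omega\times Q_T)$. Consequently,
\begin{equation}\label{2.conv}
  F(\widetilde u^j)\to F(\widetilde u)\ \mbox{ in }L^1(\widetilde\Omega\times Q_T),\qquad
  \sigma(\widetilde u^j)\to\sigma(\widetilde u)\ \mbox{ in }
  L^2(\widetilde\Omega\times(0,T);\T_2).
\end{equation}
Let $\widetilde M_k^j$ be defined by the first expression in \eqref{2.M}, with
$N=N_j$ and $\widetilde u^j$ in place of $u^N$. We use \eqref{2.cons} together with the
$L^{4/3}$ bound for $F(\widetilde u^j)$, and then \eqref{2.conv} together with
$e_k\in L^\infty$. This shows that, in probability,
$$
  \widetilde M_k^j(t)\to\widetilde M_k(t):=\langle\widetilde u(t)-\widetilde u(0),e_k\rangle
  +\lambda_k\int_0^t\big(F(\widetilde u),e_k\big)ds .
$$
The fourth moments of $\widetilde M_k^j(t)$ are bounded, by \eqref{2.M}, \eqref{2.est},
and the Burkholder--Davis--Gundy inequality.

On the original space, the processes $\beta_l$, $\beta_l\beta_{l'}-\delta_{ll'}t$,
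$M_k^N$,
$$
  (M_k^N)^2-\int_0^t\sum_l\big(\sigma^l(u^N),\Pi_Ne_k\big)^2ds,\qquad
  M_k^N\beta_l-\int_0^t\big(\sigma^l(u^N),\Pi_Ne_k\big)ds
$$
are martingales. Thus their increments over $[s,t]$ are orthogonal to every bounded
continuous function of finitely many modes and Brownian motions restricted to $[0,s]$.
These relations depend only on the laws, and they pass to the limit by \eqref{2.conv}
and uniform integrability. By L\'evy's theorem, the $\widetilde\beta_l$ are independent
Brownian motions for the chosen filtration. Moreover, $\widetilde M_k$ is a continuous
martingale with
$$
  d\langle\widetilde M_k\rangle=\sum_l(\sigma^l(\widetilde u),e_k)^2dt,\qquad
  d\langle\widetilde M_k,\widetilde\beta_l\rangle=(\sigma^l(\widetilde u),e_k)dt .
$$
Hence $\widetilde M_k-\int_0^\cdot(\sigma(\widetilde u)d\widetilde W,e_k)$ has zero
quadratic variation and vanishes. By Proposition \ref{prop.ito}, applied with
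$w=\widetilde u$ and $f=F(\widetilde u)$, the process $\widetilde u$ is a solution.
\end{proof}

This proves Theorem \ref{thm.ex}(i).

\subsection{Nonnegativity of the solutions}

Assume $u^0\ge0$ and \eqref{1.pos}. Write $u=u^N$, fix $i$, and let
$\Theta=\int_\dom(u_i^-)^3dx$, which is a $C^2$ function on $H_N$. By It\^o's formula,
its drift equals
$$
  3N\int_\dom(u_i^-)^2\big(F_i(u)-S_{1/N}F_i(u)\big)dx
  +3\sum_l\int_\dom u_i^-|\Pi_N\sigma_i^l(u)|^2dx .
$$
Since $F_i(u)$ has the sign of $u_i$, we have $(u_i^-)^2F_i(u)\le0$. Before the
stopping time $\tau_R$ from Lemma \ref{lem.est}, we also have
$-F_i(u)\le C_{N,R}u_i^-$. The first term is therefore at most $C_{N,R}\Theta$. The set
$\{u_i<0\}$ is a union of cells, so its indicator commutes with $\Pi_N$. By
\eqref{1.pos} and the equivalence of norms on $H_N$, the second term is at most
$C\|u_i^-\|_\infty\|u_i^-\|_2^2\le C_N\Theta$.

As $\Theta(0)=0$, Gronwall's lemma gives $\E\Theta(t\wedge\tau_R)=0$, and so
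$u^N\ge0$. The nonnegative cone is closed in $L^2(Q_T)$, so every limit in law of
$(u^N)$ is nonnegative. The strong solution constructed next is such a limit as well,
and Theorem \ref{thm.ex}(iii) follows.

\section{Pathwise uniqueness and strong solutions}\label{sec.uni}

For $\Lambda\ge1$, we set
\begin{equation}\label{3.norm}
  |v|_\Lambda^2=\sum_k\frac{\widehat v_k^2}{\max\{\lambda_k,\Lambda\}},\qquad
  K_\Lambda v=\sum_{\lambda_k<\Lambda}\Big(1-\frac{\lambda_k}\Lambda\Big)\widehat v_ke_k .
\end{equation}
Then $|\cdot|_\Lambda$ is an equivalent Hilbert norm on $(H^1)'$. Since $K_\Lambda$ has
finite rank and $e_k\in L^\infty$,
\begin{equation}\label{3.K}
  |v|_\Lambda^2\le\Lambda^{-1}\|v\|_2^2,\qquad
  \|K_\Lambda v\|_\infty\le C_\Lambda|v|_\Lambda .
\end{equation}

\begin{proposition}[Stability]\label{prop.uni}
Assume \eqref{1.M}. Let $u$ and $v$ be solutions on the same stochastic basis with the
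same Wiener process and with initial data $u^0$ and $v^0$. Then, for all $t\in[0,T]$,
$$
  \E\Big(e^{-\gamma(t)}\|u(t)-v(t)\|_{(H^1)'}^2\Big)\le C\,\E\|u^0-v^0\|_{(H^1)'}^2,
$$
where $\gamma(t)=C\int_0^t(1+\|u\|_4^4+\|v\|_4^4)ds$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop.ito} to $w=P^{1/2}(u-v)$ and $f=P^{1/2}(F(u)-F(v))$. The
drift of $|w|_\Lambda^2$ is
$$
  -2(f,w)+2(f,K_\Lambda w)+\sum_l\big|P^{1/2}(\sigma^l(u)-\sigma^l(v))\big|_\Lambda^2 .
$$
Lemma \ref{lem.two} gives $(f,w)\ge c_0\|w\|_2^2$ for some $c_0>0$. By \eqref{3.K} and
\eqref{1.sigma}, the last term is at most $C\Lambda^{-1}\|w\|_2^2$, with $C$ independent
of $\Lambda$. We fix $\Lambda\ge\max\{1,C/c_0\}$. Since
$|f|\le C(1+|u|^2+|v|^2)|w|$,
\begin{align*}
  2(f,K_\Lambda w)&\le C\big(1+\|u\|_4^2+\|v\|_4^2\big)\|w\|_2|w|_\Lambda\\
  &\le c_0\|w\|_2^2+C\big(1+\|u\|_4^4+\|v\|_4^4\big)|w|_\Lambda^2 .
\end{align*}
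Thus the drift is at most $\gamma'|w|_\Lambda^2$, and $e^{-\gamma}|w|_\Lambda^2$ is a
nonnegative local supermartingale. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}(ii)]
Since $\gamma(T)<\infty$ almost surely, Proposition \ref{prop.uni} gives pathwise
uniqueness. In particular, $\widetilde u=\widetilde v$ in Lemma \ref{lem.conv}. By
Proposition \ref{prop.gk}, $(u^N)$ converges in probability in $\X$, on the given
probability space, to some $u$. Like each $u^N$, the limit is adapted to the augmented
filtration generated by $u^0$ and $W$. The convergences \eqref{2.conv} hold for
$u^N\to u$, so we can pass to the limit in \eqref{2.M}, using the It\^o isometry for
the stochastic integral. By Proposition \ref{prop.ito}, $u$ is a solution. Lemma
\ref{lem.est} and Fatou's lemma give \eqref{1.est} and
$\E\sup_t\|u(t)\|_2^2<\infty$. Paths that are bounded in $L^2$ and continuous in
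$(H^1)'$ are weakly continuous in $L^2$.
\end{proof}

\section{Nonexistence and the sharp range of coefficients}\label{sec.non}

We prove Theorem \ref{thm.non} by contradiction. Let $u$ be a solution on $[0,T]$.
Choose an open ball $U$ centered at $u^*$, with closure in $(0,\infty)^n$, and
$\mu_0>0$ such that for every $b\in\overline U$ there are $\mu\in{\mathbb C}$ and
$\ell\in{\mathbb C}^n$ with
\begin{equation}\label{4.eig}
  \ell^\top A(b)=-\mu\ell^\top,\qquad|\ell|=1,\qquad\operatorname{Re}\mu\ge\mu_0 .
\end{equation}
The set of such triples $(b,\mu,\ell)$ is compact, so we can select $\mu$ and $\ell$ as
bounded Borel functions of $b$.

\subsection{The solution visits the unstable region}

\begin{lemma}\label{lem.visit}
The set $\{u\in U\}$ has positive measure in $\Omega\times Q_T$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop.ito} with $\Lambda=1$, $w=u-u^*$, and
$f=F(u)-F(u^*)$. Let $\tau$ be the minimum of $T$ and the first time at which
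$|w|_\Lambda=1$. Then $\tau>0$ almost surely. We have $f\cdot w\ge c|w|^4-C$ and
$|f|\le C(1+|w|^3)$. By \eqref{3.K}, the drift of $|w|_\Lambda^2$ on $[0,\tau]$ is at
most $-c\|w\|_4^4+C(1+\|w\|_4^3)\le C$. Hence $\E|w(t\wedge\tau)|_\Lambda^2\le Ct$, and
$t^{-2}\int_0^t|w|_\Lambda^2ds$ is bounded in probability as $t\to0$. Since
$\|w\|_2^2\le|w|_\Lambda\|w\|_{H^1}$,
$$
  \frac1t\int_0^t\|w\|_2^2ds\le\bigg(\frac1{t^2}\int_0^t|w|_\Lambda^2ds\bigg)^{1/2}
  \bigg(\int_0^t\|w\|_{H^1}^2ds\bigg)^{1/2}\to0
$$
in probability as $t\to0$. If $u\notin U$ almost everywhere, the left-hand side would
be bounded from below by a positive constant.
\end{proof}

\subsection{Oscillation on small cylinders}

By Lemma \ref{lem.visit}, there are an open set $\dom'\Subset\dom$ and $T'<T$ such that
$\{u\in U\}$ has positive measure in $\Omega\times\dom'\times(0,T')$. We enlarge the
probability space by a point $(x_0,t_0)$ that is uniformly distributed in
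$\dom'\times(0,T')$ and independent of everything else, and we include it in $\F_0$.
Then $t_0$ is a stopping time, the $\beta_i$ remain Brownian motions, and
\begin{equation}\label{4.pos}
  \Prob\big(u(x_0,t_0)\in U\big)>0 .
\end{equation}
From now on, $k$ denotes a frequency. For large $m\in\N$, we set
$$
  \kappa=\frac1{2d+2},\quad\eps=\frac\kappa6\le\frac1{24},\qquad
  k=2^m,\quad r=k^{-1+2\eps},\quad\theta=k^{-2+\eps}\le r^2,
$$
and $D=B_r(x_0)$, $D'=B_{2r}(x_0)$, $I=(t_0,t_0+\theta)$. We write $X_m=\OP(c_m)$ if
$X_m/c_m$ is bounded in probability as $m\to\infty$.

If $G$ is one of $|\na u|^2$, $|u|^4$, and $|A(u)\na u|$, then
\begin{equation}\label{4.fub}
  \fint_{D'\times I}G=\OP(1),\qquad\fint_{D'}G(t_0)=\OP(1),\qquad
  \fint_{D'}G(t_0+\theta)=\OP(1).
\end{equation}
Indeed, by Fubini's theorem, the mean of each of these quantities with respect to
$(x_0,t_0)$ is at most $C\|G\|_{L^1(Q_T)}$, which is finite almost surely.

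Let $\vartheta\ge0$ be a smooth function with integral one and support in the unit
ball. Set $\vartheta_\delta=\delta^{-d}\vartheta(\cdot/\delta)$,
$u_\delta=\vartheta_\delta*u$, and
$$
  b=u_r(x_0,t_0),\qquad w=u-b .
$$
The vector $b$ is $\F_{t_0}$-measurable and converges to $u(x_0,t_0)$ almost surely as
$m\to\infty$.

\begin{lemma}\label{lem.osc}
We have $\fint_{D\times I}|w|^2=\OP(r^2)$ and $\fint_{D\times I}|w|^3=\OP(r^{1+\kappa})$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_m\le r$ be deterministic. We first show that
\begin{equation}\label{4.sup}
  \sup_{D\times I}|u_\delta-b|=\OP\big(r(r/\delta)^{d+1}\big).
\end{equation}
Poincar\'e's inequality and \eqref{4.fub} give $\fint_{D'}|u(t_0)-b|^2=\OP(r^2)$.
Hence, by the Cauchy--Schwarz inequality,
$\sup_D|u_\delta(t_0)-b|=\OP(r(r/\delta)^{d/2})$. For $x\in D$ and $t\in I$, equation
\eqref{1.weak} yields
$$
  u_\delta(x,t)-u_\delta(x,t_0)
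  =\int_{t_0}^t\diver\big(\vartheta_\delta*(A(u)\na u)\big)(x,s)ds
  +\big(\vartheta_\delta*M(t)\big)(x),
$$
where $M_i(t)=\int_{t_0}^t1_{D'}\chi u_i\,d\beta_i$. By \eqref{4.fub}, the first term is
$\OP(\delta^{-d-1}r^d\theta)$, uniformly in $(x,t)$. The $L^2$-valued local martingale
$M$ has quadratic variation $\OP(r^d\theta)$ on $I$. By Proposition \ref{prop.len}, the
second term is $\OP(\delta^{-d/2}(r^d\theta)^{1/2})$, again uniformly. As
$\theta\le r^2$, we obtain \eqref{4.sup}.

The standard estimates for mollifiers and \eqref{4.fub} give
$$
  \fint_{D\times I}|u-u_\delta|^2=\OP(\delta^2),\qquad
  \fint_{D\times I}|u-u_\delta|^4=\OP(1),
$$
and therefore $\fint_{D\times I}|u-u_\delta|^3=\OP(\delta)$. The choice $\delta=r$
proves the first assertion. For the second one, we take $\delta=r^{1+\kappa}$. The
supremum in \eqref{4.sup} is then $\OP(r^{1/2})$, so that
$\fint_{D\times I}|w|^3=\OP(r^{1+\kappa}+r^{3/2})$.
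\end{proof}

\subsection{The unstable mode}

\begin{proof}[Proof of Theorem \ref{thm.non}]
On the event $E_m=\{b\in U\}\in\F_{t_0}$, let $\mu$ and $\ell$ be given by
\eqref{4.eig}. Outside $E_m$, set $\mu=\mu_0$ and $\ell=0$. Products of complex vectors
and functions are understood to be bilinear. By Taylor's formula,
$$
  \ell\cdot\big(F(u)-F(b)\big)=-\mu\,\ell\cdot w+R,\qquad|R|\le C(|w|^2+|w|^3).
$$
We use the test function $\psi(x)=e^{\ii kx_1}\vartheta_r(x-x_0)$, which is supported
in $D$. Since $kr\ge1$,
$$
  \Delta\psi=-k^2\psi+e^{\ii kx_1}\xi,\qquad
  |\xi|+r|\na\xi|\le Ckr^{-d-1},\qquad|\Delta\psi|\le Ck^2r^{-d},
$$
where $\xi=(2\ii k\pa_1\vartheta_r+\Delta\vartheta_r)(\cdot-x_0)$. For $t\ge t_0$, the
process $Z(t)=\langle\ell\cdot w(t),\psi\rangle$ satisfies
\begin{gather*}
  dZ=(\mu k^2Z+V)dt+\sum_{i=1}^n\ell_i\bigg(\int_\dom\chi u_i\psi\,dx\bigg)d\beta_i,\\
  V=-\mu\int_\dom(\ell\cdot w)\,\xi e^{\ii kx_1}dx+\int_\dom R\Delta\psi\,dx .
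\end{gather*}
We multiply by $e(t)=\exp(-\mu k^2(t-t_0))$, integrate over $I$, and split
$u_i=b_i+w_i$ in the noise. This gives
\begin{equation}\label{4.duh}
  Z(t_0)+\Xi=e(t_0+\theta)Z(t_0+\theta)-\int_IeV\,dt-\Xi',
\end{equation}
where
$$
  \Xi=\bigg(\int_\dom\chi\psi\,dx\bigg)\sum_{i=1}^n\ell_ib_i\int_Ie\,d\beta_i,\qquad
  \Xi'=\sum_{i=1}^n\ell_i\int_Ie\bigg(\int_\dom\chi w_i\psi\,dx\bigg)d\beta_i .
$$

{\em Step 1: The right-hand side of \eqref{4.duh} is small.} By \eqref{4.fub},
$Z(t_0+\theta)=\OP(1)$, while $|e(t_0+\theta)|\le\exp(-\mu_0k^\eps)$. In the first term
of $V$, we integrate by parts in $x_1$, which gains a factor $1/k$. Since $|e|\le1$ on
$I$, Lemma \ref{lem.osc} and \eqref{4.fub} imply that
\begin{align*}
  \int_I|eV|\,dt&\le\frac{C\theta}r\fint_{D\times I}\Big(|\na u|+\frac{|w|}r\Big)
  +Ck^2\theta\fint_{D\times I}\big(|w|^2+|w|^3\big)\\
  &=\OP\big(\theta r^{-1}+k^2\theta r^{1+\kappa}\big).
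\end{align*}
Here $\theta r^{-1}=k^{-1-\eps}$ and
$k^2\theta r^{1+\kappa}=k^{-1-3\eps+12\eps^2}\le k^{-1-\eps}$. The quadratic variation
of $\Xi'$ is at most $C\theta\fint_{D\times I}|w|^2=\OP(\theta r^2)$. By Proposition
\ref{prop.len}, $\Xi'=\OP(k^{-2+5\eps/2})$. Altogether,
\begin{equation}\label{4.small}
  Z(t_0)+\Xi=\OP(k^{-1-\eps}).
\end{equation}

{\em Step 2: The left-hand side of \eqref{4.duh} is not small.} Expand
$\chi(x)e^{\ii kx_1}$ in exponentials. The constant term is $1/(2m^2)$. All other
frequencies $k\pm2^j$ have modulus at least $k/2$, and their coefficients are summable.
One integration by parts gives
$$
  \bigg|\int_\dom\chi\psi\,dx-\frac1{2m^2}\bigg|\le\frac C{kr}=Ck^{-2\eps}.
$$
Conditionally on $\F_{t_0}$, the variable $Z(t_0)$ is a constant and $\Xi$ is a
centered Gaussian vector in ${\mathbb C}=\R^2$. On $E_m$, we have $b_i\ge c$ and
$|\ell|=1$. For large $m$, it follows that
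$$
  \E\big(|\Xi|^2\,\big|\,\F_{t_0}\big)
  =\bigg|\int_\dom\chi\psi\,dx\bigg|^2\sum_{i=1}^n|\ell_i|^2b_i^2\int_I|e|^2dt
  \ge\frac c{m^4k^2}\quad\mbox{on }E_m .
$$
The real or the imaginary part of $\Xi$ carries at least half of this variance. The
bound for the Gaussian density then shows that
$$
  \Prob\big(E_m\cap\{|Z(t_0)+\Xi|\le k^{-1-\eps/2}\}\big)\le Cm^2k^{-\eps/2}\to0 .
$$
By \eqref{4.small}, the probability of $\{|Z(t_0)+\Xi|>k^{-1-\eps/2}\}$ tends to zero
too. Hence $\Prob(E_m)\to0$. But $U$ is open and $b\to u(x_0,t_0)$ almost surely, so
$\liminf_m\Prob(E_m)>0$ by \eqref{4.pos}. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
By Lemma \ref{lem.coef}(i), statements (c) and (d) are equivalent to \eqref{1.M}. They
imply (b) by Theorem \ref{thm.ex}(ii), and (b) implies (a). If (c) fails, then by
continuity $A(u^*)$ has an eigenvalue with negative real part for some
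$u^*\in(0,\infty)^n$, and (a) fails by Theorem \ref{thm.non}.

Let $n=2$. If $a_{12}a_{21}>0$, then \eqref{1.db} holds with $\pi_1=a_{21}$ and
$\pi_2=a_{12}$, and (d) reads $a_{12}a_{21}\le9a_{11}a_{22}$. If $a_{12}a_{21}=0$, this
inequality is true, and (a)--(c) hold because \eqref{1.M} does, by Lemma
\ref{lem.coef}(ii).
\end{proof}

\begin{appendix}
\section{Auxiliary results}

\subsection{The Neumann heat semigroup}

The following facts are classical; see \cite[Chapters 1 and 2]{Dav89}.

\begin{proposition}\label{prop.heat}
On a bounded Lipschitz domain, the Neumann Laplacian has compact resolvent, and
$\|v\|_{H^1}^2=\sum_k(1+\lambda_k)\widehat v_k^2$. For $t>0$, the operator $S_t$ has a
bounded symmetric kernel $p_t\ge0$ with $\int_\dom p_t(x,y)dy=1$. The semigroup is
strongly continuous and contractive in $L^p$ for $1\le p<\infty$.
\end{proposition}

It follows that $e_k=e^{\lambda_k}S_1e_k$ is bounded. Moreover, a function $v\in L^1$
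is determined by the numbers $\widehat v_k$, because $S_tv\in L^2$ and $S_tv\to v$ in
$L^1$ as $t\to0$.

\subsection{It\^o's formula}

We need a pathwise form of the variational It\^o formula
\cite[Theorem 4.2.5]{PrRo07}, and we include its short proof. We use the notation
\eqref{3.norm} and write $(\cdot,\cdot)_\Lambda$ for the inner product of
$|\cdot|_\Lambda$.

\begin{proposition}\label{prop.ito}
Let $w$, $f$, and $\Sigma$ be progressively measurable with $w\in L^4(Q_T)$,
$f\in L^{4/3}(Q_T)$, and $\Sigma\in L^4(0,T;\T_2)$ almost surely. Let $w^0\in L^2$ be
$\F_0$-measurable. Suppose that, for every $k$, the process $\widehat w_k$ agrees for
almost all $(t,\omega)$ with
\begin{equation}\label{A.modes}
  \widehat w^0_k-\lambda_k\int_0^t\widehat f_k\,ds+\int_0^t(\Sigma\,dW,e_k).
\end{equation}
Then $w$ has a version with paths in $C^0([0,T];(H^1)')$, and almost surely, for all
$t$,
\begin{equation}\label{A.ito}
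\begin{aligned}
  |w(t)|_\Lambda^2&=|w^0|_\Lambda^2+\int_0^t\Big(-2(f,w)+2(f,K_\Lambda w)
  +\sum_l|\Sigma\eta_l|_\Lambda^2\Big)ds\\
  &\phantom{xx}+2\int_0^t(w,\Sigma\,dW)_\Lambda .
\end{aligned}
\end{equation}
Furthermore, $\Phi(t)=\int_0^tf\,ds$ belongs to $H^1$, and for all $\phi\in H^1$,
\begin{equation}\label{A.weak}
  \langle w(t),\phi\rangle=(w^0,\phi)-\int_\dom\na\Phi(t):\na\phi\,dx
  +\bigg(\int_0^t\Sigma\,dW,\phi\bigg).
\end{equation}
\end{proposition}

Conversely, \eqref{A.weak} with $\phi=e_k$ gives \eqref{A.modes}. The proposition
therefore applies to solutions and to their differences; the condition on $\Sigma$
follows from \eqref{1.sigma}.

\begin{proof}
Define $\widehat w_k(t)$ for all $t$ by \eqref{A.modes}, and let $\alpha>0$. We apply
It\^o's formula to $\widehat w_k^2$, multiply by
$e^{-\alpha\lambda_k}/\max\{\lambda_k,\Lambda\}$, and sum over $k$. The sum of the
drift terms converges absolutely, since
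$\sum_ke^{-\alpha\lambda_k}|\widehat f_k||\widehat w_k|\le\|S_\alpha f\|_2\|w\|_2
\le C_\alpha\|f\|_{4/3}\|w\|_4$. We obtain
\begin{align*}
  \sum_k\frac{e^{-\alpha\lambda_k}\widehat w_k(t)^2}{\max\{\lambda_k,\Lambda\}}
  &=|S_{\alpha/2}w^0|_\Lambda^2-2\int_0^t\big(f,S_\alpha(w-K_\Lambda w)\big)ds\\
  &\phantom{xx}+\int_0^t\sum_l|S_{\alpha/2}\Sigma\eta_l|_\Lambda^2ds
  +2\int_0^t(S_\alpha w,\Sigma\,dW)_\Lambda .
\end{align*}
Let $\alpha\to0$. The semigroup is strongly continuous in $L^4$, and
$\|f\|_{4/3}\|w\|_4$ and $\|w\|_2^2\|\Sigma\|_{\T_2}^2$ are integrable in time. By
dominated convergence and Proposition \ref{prop.len}, the right-hand side converges to
that of \eqref{A.ito}, uniformly in $t$ and in probability. The left-hand side
increases to $|w(t)|_\Lambda^2$. This proves \eqref{A.ito}. The norm $|w(t)|_\Lambda$
and all modes are thus continuous in $t$, so $w$ is continuous in $(H^1)'$.

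By \eqref{A.modes}, the numbers $\lambda_k\widehat\Phi_k(t)$ are the coefficients of
$w^0+\int_0^t\Sigma\,dW-w(t)\in(H^1)'$. Hence
$\sum_k(1+\lambda_k)\widehat\Phi_k(t)^2<\infty$, that is, $\Phi(t)\in H^1$. Identity
\eqref{A.weak} holds for $\phi=e_k$ and, by density, for all $\phi\in H^1$.
\end{proof}

\subsection{Two results from probability}

The first result follows by stopping $M$ when its quadratic variation reaches $b$ and
applying Doob's inequality. The second one is \cite[Lemma 1.1]{GyKr96}.

\begin{proposition}[Lenglart inequality]\label{prop.len}
Let $M$ be a continuous local martingale in a separable Hilbert space with $M(0)=0$ and
scalar quadratic variation $\langle M\rangle$. Then, for $a,b>0$,
$$
  \Prob\Big(\sup_{t\le T}\|M(t)\|\ge a\Big)\le\frac b{a^2}
  +\Prob\big(\langle M\rangle_T\ge b\big).
$$
\end{proposition}

\begin{proposition}[Gy\"ongy--Krylov]\label{prop.gk}
A sequence $(X_N)$ of random variables in a Polish space converges in probability if
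and only if, for any two subsequences $(X_{N_j})$ and $(X_{N_j'})$, the laws of the
pairs $(X_{N_j},X_{N_j'})$ have a subsequence converging weakly to a measure supported
on the diagonal.
\end{proposition}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{BiJu22} M.~Biswas and A.~J\"ungel. Global martingale solutions to a
segregation cross-diffusion system with stochastic forcing. arXiv:2211.05019.

\bibitem{BHJ24} M.~Braukhoff, F.~Huber, and A.~J\"ungel. Global martingale solutions
for stochastic Shigesada--Kawasaki--Teramoto population models. arXiv:2202.12602.

\bibitem{CDJ18} X.~Chen, E.~S.~Daus, and A.~J\"ungel. Global existence analysis of
cross-diffusion population systems for multiple species. {\em Arch. Ration. Mech.
Anal.} 227 (2018), 715--747.

\bibitem{ChJu18} X.~Chen and A.~J\"ungel. A note on the uniqueness of weak solutions to
a class of cross-diffusion systems. arXiv:1706.08812.

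\bibitem{CJW23} X.~Chen, A.~J\"ungel, and L.~Wang. The Shigesada--Kawasaki--Teramoto
cross-diffusion system beyond detailed balance. arXiv:2207.09876.

\bibitem{DGG21} K.~Dareiotis, M.~Gerencs\'er, and B.~Gess. Porous media equations with
multiplicative space-time white noise. arXiv:2002.12924.

\bibitem{Dav89} E.~B.~Davies. {\em Heat Kernels and Spectral Theory}. Cambridge
University Press, Cambridge, 1989.

\bibitem{DLM14} L.~Desvillettes, T.~Lepoutre, and A.~Moussa. Entropy, duality, and
cross diffusion. {\em SIAM J. Math. Anal.} 46 (2014), 820--853.

\bibitem{DLMT15} L.~Desvillettes, T.~Lepoutre, A.~Moussa, and A.~Trescases. On the
entropic structure of reaction-cross diffusion systems. {\em Comm. Partial Differential
Equations} 40 (2015), 1705--1747.

\bibitem{DJZ19} G.~Dhariwal, A.~J\"ungel, and N.~Zamponi. Global martingale solutions
for a stochastic population cross-diffusion system. {\em Stochastic Process. Appl.} 129
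(2019), 3792--3820. arXiv:1806.01124.

\bibitem{GyKr96} I.~Gy\"ongy and N.~Krylov. Existence of strong solutions for It\^o's
stochastic equations via approximations. {\em Probab. Theory Related Fields} 105
(1996), 143--158.

\bibitem{HJP26} P.~Hirvonen, A.~J\"ungel, and A.~Pollino. Superlinear nonlocal
diffusion systems for multispecies populations: well-posedness and discrete chain
rules. arXiv:2609.09921.

\bibitem{KuNe20} C.~Kuehn and A.~Neam\c{t}u. Pathwise mild solutions for quasilinear
stochastic partial differential equations. arXiv:1802.10016.

\bibitem{LeMo17} T.~Lepoutre and A.~Moussa. Entropic structure and duality for multiple
species cross-diffusion systems. {\em Nonlinear Anal.} 159 (2017), 298--315.

\bibitem{Ond10} M.~Ondrej\'at. Stochastic nonlinear wave equations in local Sobolev
spaces. {\em Electron. J. Probab.} 15 (2010), 1041--1091.

\bibitem{PhTe19} D.~Pham and R.~Temam. A result of uniqueness of solutions of the
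Shigesada--Kawasaki--Teramoto equations. arXiv:1703.10544.

\bibitem{PrRo07} C.~Pr\'ev\^ot and M.~R\"ockner. {\em A Concise Course on Stochastic
Partial Differential Equations}. Lecture Notes in Math. 1905, Springer, Berlin, 2007.

\bibitem{SKT79} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of
interacting species. {\em J. Theoret. Biol.} 79 (1979), 83--99.

\end{thebibliography}

\end{document}
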